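\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Ldiv}{L^2_{\mathrm{div}}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The shortwave spectrum of the Rayleigh-Taylor problem]{On the shortwave spectrum of the Rayleigh-Taylor problem with an arbitrary shear}
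\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Euler equations of an inhomogeneous fluid under gravity, linearized at a stratified shear flow $(U,\rho_0)$. Shvydkoy showed that the essential spectral radius of the evolution group is $e^{t\mu}$, where $\mu^2$ is the supremum of $(g\rho_0'/\rho_0)_+$ over the critical points of $U$. We prove that this rate is carried by exact eigenvalues: the maximal growth rate of normal modes with wavenumber $k$ converges to $\mu$ as $k\to\infty$. The profiles are of class $C^3$, and no smallness or non-degeneracy is assumed. It follows that the growth rate of the group is always determined by normal modes. We also find the entire essential spectrum of the group. It is a solid annulus, to which each interval of constancy of $U$ may add radial segments.
\end{abstract}

\maketitle

\section{Introduction}

A fluid whose density increases with height tends to overturn, while a horizontal current hinders the overturning by tilting the disturbances. This paper describes the spectrum produced by the two effects together. The model is the inhomogeneous Euler system
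\begin{equation}\label{e:Euler}
\rho(u_t+u\cdot\nabla u)+\nabla P=-g\rho e_2,\qquad \rho_t+u\cdot\nabla\rho=0,\qquad \nabla\cdot u=0
\end{equation}
on $\T\times\R$, with coordinates $x_1$ and $x_2=y$. Every pair $u_0=(U(y),0)$, $\rho_0(y)$ is a steady state. As in \cite{S}, we assume throughout that
\begin{equation}\label{e:hyp}
U,\rho_0\in C^3(\R),\quad \rho_0>0,\qquad U',U'',\rho_0',\rho_0''\to0,\quad \rho_0\to\rho_\pm>0\quad\text{as } y\to\pm\infty .
\end{equation}
Small perturbations $(v,r)$ of the velocity and density obey
\begin{equation}\label{e:lin}
\begin{split}
\rho_0(v_t+U\p_1v+v_2U'e_1)+\nabla\pi&=-gre_2,\\
r_t+U\p_1r+v_2\rho_0'&=0,\qquad \nabla\cdot v=0 .
\end{split}
\end{equation}
This system generates a $C_0$-group $G_t$ on the space $\Ldiv$ of square integrable pairs $(v,r)$ with $\nabla\cdot v=0$ and zero mean in $x_1$. A normal mode of wavenumber $k$ is a nonzero solution in $\Ldiv$ of the form $e^{\la t+ikx_1}(v(y),r(y))$. For $k\geq1$ let $\Lambda_k$ be the supremum of $\re\la$ over the normal modes with $\re\la>0$. Here and below the supremum of the empty set is zero. We also put
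\[
n=\frac{g\rho_0'}{\rho_0},\qquad \g=\sqrt{\max\{n,0\}},\qquad Z=\{y:U'(y)=0\}.
\]

For a fluid at rest the eigenvalue problem is variational, see Helffer and Lafitte \cite{HL} and Hwang and Guo \cite{HG}. In that case $\Lambda_k\to\sup\g$, and by \cite{HG} this number is the growth rate of the group. A shear destroys the variational structure. Kuo \cite{Kuo} found that it suppresses the instability when both profiles are linear. Benilov, Naulin and Rasmussen \cite{BNR} found by asymptotic and numerical methods that unstable modes reappear for jets and other curved profiles. The general rigorous result is due to Shvydkoy \cite{S}, who proved under \eqref{e:hyp} that the essential spectral radius is
\begin{equation}\label{e:ress}
r_\ess(G_t)=e^{t\mu}\quad(t>0),\qquad \mu=\sup_{y\in Z}\g(y).
\end{equation}
He also constructed unstable eigenvalues for weak shears by perturbing the state of rest. Lin, Wang and Zeng \cite{LWZ} have recently used these results to obtain unstable manifolds of weakly sheared states. Formula \eqref{e:ress} does not say what the essential spectrum is, nor whether any eigenvalue stands behind the rate $\mu$. The latter is not automatic, since the growth rate of a hyperbolic equation may exceed the real part of every point in the spectrum of its generator \cite{Ren}.

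We answer both questions with no hypothesis beyond \eqref{e:hyp}. First, Theorem~\ref{t:limit} states that
\begin{equation}\label{e:limit}
\lim_{k\to\infty}\Lambda_k=\mu .
\end{equation}
The upper bound is an easy consequence of \eqref{e:ress}; the new assertion is the existence of the eigenvalues. Thus one critical point of $U$ in the region $\rho_0'>0$ creates an unstable normal mode at every large wavenumber, however strong the shear and however degenerate the point. As a consequence (Corollary~\ref{c:growth}),
\begin{equation}\label{e:growth}
\lim_{t\to\infty}\frac1t\log\|G_t\|=\sup_{k\geq1}\Lambda_k .
\end{equation}
These two formulas extend the linear theorem of \cite{HG} to all shears.

Second, we compute the set $\sigma_\ess(G_t)$ of those $z$ for which $z-G_t$ is not Fredholm. Call a connected component $J$ of $Z$ a \emph{plateau} if it is not a point. Let $U_J$ be the value of $U$ on $J$, let $\mathbb G_J$ be the closure of the group $\{e^{iktU_J}:k\in\Z\}$, and put $\mu_J=\sup_J\g$ and $\mu_*=\sup_{\p Z}\g$. Theorem~\ref{t:ess} states that for non-constant $U$ and $t>0$,
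\begin{equation}\label{e:ess}
\sigma_\ess(G_t)=\{e^{-t\mu_*}\leq|z|\leq e^{t\mu_*}\}\ \cup\ \bigcup_J\ \mathbb G_J\cdot[e^{-t\mu_J},e^{t\mu_J}].
\end{equation}
In the absence of plateaus this is the solid annulus $e^{-t\mu}\leq|z|\leq e^{t\mu}$. Annulus theorems for the homogeneous Euler equation and other advective systems on the torus go back to \cite{SL,S-ess}. Our proof of \eqref{e:ess} uses the method of limit operators, see \cite{RRS}.

The main work lies in \eqref{e:limit}. Normal modes solve a non-selfadjoint semiclassical equation, for which approximate eigenfunctions do not imply eigenvalues. Near a critical point of finite order one can hope to compare with a model operator, as Arnaiz, Bony and Michel \cite{ABM} do for Schr\"odinger operators with imaginary potential. A general profile offers no model. We borrow instead the principle behind Sj\"ostrand's lower bounds on resonances \cite{Sj}: absence of spectrum forces a classical quantity to be analytic. If there are no eigenvalues in a half-plane, then the logarithm of a Jost function is holomorphic there. We show that this property passes to short intervals of the $y$-axis, and compare the logarithm with the WKB action, whose branch points lie on the curve $\g(y)-ikU(y)$. At a degenerate critical point the comparison has to be carried almost to the distance $k^{-1/2}$ from the curve, and the contradiction comes from a regularity estimate for the curve itself. Section~\ref{s:ode} develops these tools, Section~\ref{s:modes} proves \eqref{e:limit} and \eqref{e:growth}, and Section~\ref{s:ess} proves \eqref{e:ess}.

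\section{The Rayleigh equation at large wavenumber}\label{s:ode}

Let $k\geq1$. Take $v=(-\p_2,\p_1)(\phi(y,t)e^{ikx_1})$ and the density perturbation $r(y,t)e^{ikx_1}$. Put $b_1=(\rho_0U')'/\rho_0$, $b_2=(\sqrt{\rho_0})''/\sqrt{\rho_0}$, and
\[
\psi=k\sqrt{\rho_0}\,\phi,\qquad f=(1-k^{-2}\p_y^2+k^{-2}b_2)\psi,\qquad h=igr/\sqrt{\rho_0}.
\]
The functions $n,b_1,b_2$ are continuous and vanish at infinity. The curl of $\rho_0v$ has amplitude $(\rho_0\phi')'-k^2\rho_0\phi=-k\sqrt{\rho_0}f$, and \eqref{e:lin} is equivalent to
\begin{equation}\label{e:fh}
f_t+ikUf=h-ik^{-1}b_1\psi,\qquad h_t+ikUh=n\psi .
\end{equation}
Hence normal modes with $\re\la>0$ correspond to nonzero solutions $\psi\in H^1(\R)$ of
\begin{equation}\label{e:ode}
\psi''=k^2(1+q)\psi,\qquad q=-\frac n{w^2}+\frac{ib_1}{kw}+\frac{b_2}{k^2},\qquad w=\la+iW,\quad W=kU .
\end{equation}

From here through Lemma~\ref{l:monotone} we fix $\sigma>0$ and suppose that
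\begin{equation}\label{e:H}
\Lambda_k\leq\sigma\quad\text{for infinitely many }k. \tag{H}
\end{equation}
The wavenumber will always be a large member of this infinite set. Denote
\[
\Pi=\{\la:\re\la>\sigma\},\qquad \cO=\{y:\g(y)>\sigma\}.
\]
Our aim is to show that $U'\neq0$ on $\cO$. Note that $\g\in C^2(\cO)$. Hypothesis \eqref{e:H} is preserved when a constant is added to $U$, which shifts $\im\la$, and when $U$ is replaced by $-U$, which conjugates $\la$.

\subsection{Localization of the Jost function}
Fix $R$ with $|n|\leq\sigma^2/8$ for $|y|\geq R$, and $\la_0>\sigma$ with $\la_0^2\geq8\|n\|_\infty$. For $\la\in\Pi$ and large $k$ we have $|q|\leq1/4$ if $|y|\geq R$ or if $\re\la\geq\la_0$.

For $a,b\in[-R,R]$ let $\psi_a^-$ be the solution of \eqref{e:ode} with the Cauchy data of $e^{ky}$ at $a$, and let $\psi_b^+$ be the solution with the Cauchy data of $e^{-ky}$ at $b$. Let $\psi_\infty^+$ be the solution that belongs to $H^1(R,\infty)$ and equals $e^{-kR}$ at $R$. By the Lax--Milgram lemma it exists, is unique, and is holomorphic in $\la\in\Pi$. In the variable $x=k(y-R)$ the function $u=e^{kR}\psi^+_\infty$ satisfies $(1-\p_x^2)(u-e^{-x})=-qu$ on $(0,\infty)$. So $\|u\|_2\leq\frac43\|e^{-x}\|_2$ and
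\[
|u_x(0)+1|=\Big|\int_0^\infty que^{-x}dx\Big|\leq\frac14 .
\]
We define $\psi^-_{-\infty}$ symmetrically, and for $a<b$ set
\[
D(a,b)=[\psi_a^-,\psi_b^+],\qquad [\phi,\psi]=\frac{\phi'\psi-\phi\psi'}{2k}.
\]
These functions are holomorphic in $\la\in\Pi$, and by \eqref{e:H} the function $D(-\infty,\infty)$ has no zeros there.

We use two elementary estimates. First, if $\psi$ solves \eqref{e:ode} and $\kappa(y)$ is a positive $C^1$ function, then $E=\kappa|\psi|^2+\kappa^{-1}|\psi'/k|^2$ satisfies
\begin{equation}\label{e:energy}
|E'|\leq\Big(k\Big|\kappa+\frac{1+q}\kappa\Big|+\frac{|\kappa'|}\kappa\Big)E .
\end{equation}
Second, as long as $m=(\psi_a^-)'/(k\psi_a^-)$ stays finite,
\begin{equation}\label{e:ric}
m'=k(1+q-m^2),\quad m(a)=1,\qquad D(a,b)=\frac{1+m(b)}2\exp\Big(k\int_a^b(m-1)\,dy\Big).
\end{equation}
In such formulas an infinite endpoint is to be read as $\pm R$. The initial value $1$, or the $1$ in the prefactor, is then replaced by a number within $1/4$ of $1$. If $|q|\leq1/4$ on $[a,b]$, the disc $|m-1|\leq1/4$ is invariant, so $D(a,b)\neq0$. For any $C^1$ function $\tilde p$ with values in this disc we then have $|m-\tilde p|'\leq-k|m-\tilde p|+k|1+q-\tilde p^2|+|\tilde p'|$, whence
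\begin{equation}\label{e:L1}
\int_a^b|m-\tilde p|\,dy\leq\int_a^b|1+q-\tilde p^2|\,dy+\frac1k\Big(1+\int_a^b|\tilde p'|\,dy\Big).
\end{equation}

\begin{lemma}\label{l:local}
Assume \eqref{e:H}.
\begin{enumerate}
\item[(i)] Every level set of $U$ meets $\cO$ in a set of measure zero.
\item[(ii)] Let $[a,b]\subset\cO$, $U(a)U(b)\neq0$, and $\sigma_1>\sigma$. For large $k$ the function $D(a,b)$ has no zeros with $\re\la\geq\sigma_1$ and $|\im\la|\leq\sqrt k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along any subsequence of wavenumbers, let $\xi_k=o(k)$ be real numbers converging to some $\xi\in[-\infty,\infty]$. In this proof all objects are evaluated at the spectral parameter $\la+i\xi_k$. Then $q$ converges boundedly and pointwise to
\[
q_\infty=-n\,\mathbf 1_{\{U=0\}}(\la+i\xi)^{-2},
\]
which is zero if $\xi$ is infinite. The same is true if $\la$ is replaced by a sequence converging to $\la$. Put
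\[
S(a,b)=\int_a^b\big(\re\sqrt{1+q_\infty}-1\big)\,dy,
\]
where the root has nonnegative real part. This function is continuous in $\Pi$ and harmonic off the line $\im\la=-\xi$.

Apply \eqref{e:energy} with $\kappa$ independent of $k$ and let $k\to\infty$. Next let $\kappa$ tend to $(|1+q_\infty|+\e)^{1/2}$ almost everywhere, with uniform positive upper and lower bounds, and finally let $\e\to0$. The coefficient $|\kappa+(1+q_\infty)/\kappa|$ tends to $2\re\sqrt{1+q_\infty}$. So for $y_1<y_2<y_3<y_4$, locally uniformly in $\Pi$,
\begin{equation}\label{e:upper}
\begin{split}
k^{-1}\log|D(y_1,y_4)|&\leq S(y_1,y_4)+o(1),\\
k^{-1}\log|[\psi^-_{y_1},\psi^-_{y_2}]|&\leq 2y_2+S(y_1,y_2)+o(1),\\
k^{-1}\log|[\psi^+_{y_3},\psi^+_{y_4}]|&\leq-2y_3+S(y_3,y_4)+o(1).
\end{split}
\end{equation}
For $\re\la\geq\la_0$, approximating $\sqrt{1+q_\infty}$ by $\tilde p$ in \eqref{e:L1} shows that $m\to\sqrt{1+q_\infty}$ in $L^1$. Hence the first line of \eqref{e:upper} is an equality for such $\la$.

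Call the pair $(y_1,y_4)$ \emph{free} if, on each compact subset of $\Pi$, $D(y_1,y_4)$ has no zeros for large $k$. For a free pair the functions $k^{-1}\log|D(y_1,y_4)|$ are harmonic, locally bounded above, and convergent for $\re\la>\la_0$. By Harnack's inequality they converge locally uniformly in $\Pi$ to a harmonic function. The limit equals $S(y_1,y_4)$ off the line $\im\la=-\xi$ by unique continuation, and on that line by continuity. Thus
\begin{equation}\label{e:free}
k^{-1}\log|D(y_1,y_4)|\to S(y_1,y_4)\ \text{ locally uniformly, and $S(y_1,y_4)$ is harmonic in }\Pi .
\end{equation}

To prove (i), use the free pair $(-\infty,\infty)$ with $\xi_k=0$. The integral of $\sqrt{1-n/\la^2}$ over $\{U=0\}\cap[-R,R]$ is holomorphic in $\Pi\setminus(\sigma,\la_0]$, and by \eqref{e:free} it extends holomorphically to $\Pi$. Its jump across the real axis at $\la=x>\sigma$ is $2i\int_{\{U=0\}}\sqrt{(n/x^2-1)_+}\,dy$, which must vanish. So $\{U=0\}\cap\cO$ is null. Adding constants to $U$ gives the other level sets.

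To prove (ii), suppose that $(y_1,y_4)$ is free and that $U\neq0$ on $[y_2,y_3]$. On this interval $q\to0$ uniformly. So $S(y_2,y_3)=0$, and $k^{-1}\log|D(y_2,y_3)|\to0$ by \eqref{e:L1}. Any four vectors in a plane satisfy the Pl\"ucker identity, which here reads
\[
D(y_1,y_3)D(y_2,y_4)=D(y_1,y_4)D(y_2,y_3)+[\psi^-_{y_1},\psi^-_{y_2}]\,[\psi^+_{y_3},\psi^+_{y_4}].
\]
By \eqref{e:upper} and \eqref{e:free}, the ratio of the second term on the right to the first has modulus at most $e^{-2k(y_3-y_2)+o(k)}$. Therefore $(y_1,y_3)$ and $(y_2,y_4)$ are free. Apply this with a small $d>0$ to $(-\infty,a,a+d,\infty)$, and then to $(a,b-d,b,\infty)$. We find that $(a,b)$ is free.

If (ii) failed, $D(a,b)$ would have zeros $x_k+i\xi_k$ along a subsequence, with $\sigma_1\leq x_k\leq\la_0$ and $|\xi_k|\leq\sqrt k$. Passing to a further subsequence on which $\xi_k$ has a limit, we would contradict what was just proved.
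\end{proof}

\subsection{Comparison with the WKB action}\label{ss:wkb}
Let $y_0\in\cO$, and normalize $U(y_0)=0$. By Lemma~\ref{l:local}(i) there are arbitrarily short intervals $I=[a,b]\subset\cO$ with $a<y_0<b$ and $U(a)U(b)\neq0$. Fix one of them, and fix $\sigma<\sigma_1<\sigma_2<\min_I\g$. Constants may depend on these choices but not on $k$. Put
\[
\theta=\sup_{\xi\in\R}\int_I\frac{dy}{1+(W-\xi)^2},\qquad Q=\{\re\la\geq\sigma_2,\ |\im\la|\leq\tfrac12\sqrt k\}.
\]
Since $U$ is Lipschitz, $\theta\geq c/k$. The image under $U$ of Lebesgue measure on $I$ has no atoms, so its distribution function is uniformly continuous, and $\theta\to0$ as $k\to\infty$.

By Lemma~\ref{l:local}(ii) we can define the holomorphic function $H=k^{-1}\log D(a,b)$. We take the branch given for $\re\la\geq\la_0$ by
\begin{equation}\label{e:Hm}
H=\int_I(m-1)\,dy+\frac1k\log\frac{1+m(b)}2,
\end{equation}
with the principal logarithm.

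\begin{lemma}\label{l:H}
On $Q$ we have $|H^{(j)}|\leq C\theta$ for $0\leq j\leq3$.
\end{lemma}

\begin{proof}
In $\Pi$ we have $\int_I|q|\,dy\leq C\theta$. So \eqref{e:energy} with $\kappa=1$ gives $\re H\leq C\theta$. Also, \eqref{e:L1} with $\tilde p=1$ gives $|H|\leq C\theta$ for $\re\la\geq\la_0$. Apply the Borel--Carath\'eodory inequality in discs of radius $\la_0-\sigma_1$ centered on the line $\re\la=\la_0$, and then Cauchy's estimates.
\end{proof}

The WKB approximation of $H$ is
\[
F(\la)=\int_IK(\la+iW(y),\g(y))\,dy,\qquad K(w,\g)=\sqrt{1-\g^2/w^2}-1 .
\]
All powers are principal. Writing $K+1=(w-\g)^{1/2}(w+\g)^{1/2}/w$, we see that for $\re w\geq\sigma$, $w\notin(-\infty,\g]$, and $j=2,3$,
\begin{equation}\label{e:K}
\p_w^jK=(w-\g)^{\frac12-j}\Big(c_j\g^{-1/2}+O(\min\{1,|w-\g|\})\Big),
\end{equation}
with real constants $c_j\neq0$. The distance to the cut is measured by
\[
\delta(y)=\min\big\{1,\ \dist(w(y),(-\infty,\g(y)])\big\}.
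\]

\begin{lemma}\label{l:wkb}
There is $\e_0>0$ with the following property. Let $\la\in Q$, $s>0$ and $\e\leq\e_0$, and suppose that on $I$
\begin{equation}\label{e:adiab}
\delta\geq s,\qquad 1+|W'||w|^{-3}\leq\e ks\,\delta .
\end{equation}
Then $|H(\la)-F(\la)|\leq C\big(\e^2+(ks^2)^{-1}\big)s^{3/2}$.
\end{lemma}

\begin{proof}
Let $p=\sqrt{1-\g^2/w^2}$, so that $|p|\leq C$. For $\tau\geq0$ and $x=\g/\sqrt{1+\tau}$,
\[
|p^2+\tau|=(1+\tau)\frac{|w-x||w+x|}{|w|^2}\geq\frac{|w-x|}{|w|}\geq c\delta .
\]
For $\tau=(\im p)^2$ the left side is at most $2|p|\re p$. Hence
\[
|p|\re p\geq c\delta,\qquad \re p\geq cs,\qquad |p|\geq c\sqrt s .
\]
Since $1+q=p^2+O(1/k)$, the difference $u=m-p$ satisfies
\[
u'=-k(2p+u)u-p'+O(1).
\]
By \eqref{e:adiab}, the last two terms are bounded by
\[
C(1+|W'||w|^{-3})/|p|\leq C_1\e ks\re p .
\]
So $|u|'\leq-k\re p\,(|u|-C_1\e s)$ as long as $|u|\leq\re p$. Choose $\e_0$ so that $C_1\e s\leq\frac12\re p$. At $a$ and $b$ we have $|w|\geq ck$, hence $p=1+O(k^{-2})$. Since \eqref{e:adiab} implies $\e s\geq1/k$, it follows that $|u(a)|\leq C_1\e s$. Therefore $|u|\leq C_1\e s$ on all of $I$. In particular $m$ stays finite, $\re m>0$, and $|m|\geq|p|/2$.

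The hypotheses persist when $\la$ moves horizontally to the right. Hence \eqref{e:Hm} holds at $\la$ by continuity, and $H-F=\int_Iu\,dy+O(1/k)$. Finally, by \eqref{e:ric},
\[
u=\frac{m^2-p^2+u^2}{2m}=-\frac{m'}{2km}+\frac{u^2+O(1/k)}{2m}.
\]
The first term integrates to $-(2k)^{-1}\log m(b)=O(1/k)$. The second is bounded by $C(\e^2s^2+1/k)s^{-1/2}$.
\end{proof}

\subsection{A regularity lemma}
The last tool does not involve the equation. It will be applied to the inverse function of $W$. Given $0<s_0\leq1/4$, write points of the right half-plane as $\zeta=s-i\xi$, and put
\[
\cR=\{\zeta:\ |\zeta|\leq\tfrac14,\ s_0|\zeta|\leq s^2\},\qquad \omega(\zeta)=|\zeta|^{1/4}+\Big(\frac{s_0|\zeta|}{s^2}\Big)^{1/4}.
\]
Outside $\cR$ we have $\omega\geq1/2$. In $\cR$ we have $s_0/s\leq s_0|\zeta|/s^2\leq\min\{1,\omega\}$. Moreover, everywhere in the half-plane,
\begin{equation}\label{e:weight}
\begin{aligned}
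\omega(\zeta+r)&\leq(1+r/s)^{1/4}\omega(\zeta)&&\text{for } r\geq0,\\
\omega(s'-i\xi')&\leq C(s/s')^{1/2}\omega(\zeta)&&\text{for } 0<s'\leq s,\ |\xi'-\xi|\leq s .
\end{aligned}
\end{equation}

\begin{lemma}\label{l:reg}
For every $B\geq1$ there are $\eta_0,C_B>0$, independent of $s_0$, such that the following holds for $0<\eta\leq\eta_0$. Let $Y$ be a continuous nondecreasing function such that $dY$ is supported in $[-1,1]$ and has mass at most $\eta^2$. Suppose that
\begin{equation}\label{e:Y1}
|Y(\xi')-Y(\xi)|\leq B\eta(|\xi'-\xi|+s_0)\qquad\text{for all }\xi,\xi',
\end{equation}
and that for every $\zeta=s-i\xi\in\cR$ there is $\beta\in[-B,B]$ with
\begin{equation}\label{e:Y2}
s^{3/2}\Big|\int\big(\zeta+i\xi'-\beta(Y(\xi')-Y(\xi))\big)^{-5/2}dY(\xi')\Big|\leq\eta^2\omega(\zeta).
\end{equation}
Then $Y(s_0)-Y(-s_0)\leq C_B\eta^2s_0$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $B$. Let $\tilde Y(\xi)$ be the average of $Y$ over $[\xi-s_0,\xi+s_0]$. Then $0\leq\tilde Y'\leq C\eta$ and $|Y-\tilde Y|\leq C\eta s_0$. Define
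\[
\Phi(\zeta)=\int(\zeta+i\xi')^{-5/2}dY(\xi'),
\]
and define $\tilde\Phi$ in the same way from $\tilde Y$. A direct estimate and an integration by parts give
\begin{equation}\label{e:triv}
s^{3/2}|\tilde\Phi|\leq C\eta,\qquad s^{3/2}|\Phi-\tilde\Phi|\leq C\eta s_0/s .
\end{equation}
Let $A$ be the supremum of $s^{3/2}|\tilde\Phi|/\omega$ over the half-plane. It is finite because $\omega\geq s_0^{1/8}$.

We claim that for each $\zeta$ there is $\alpha\in[0,C\eta]$ such that
\begin{equation}\label{e:affine}
|\tilde Y(\xi+\tau)-\tilde Y(\xi)-\alpha\tau|\leq CA\,\omega(\zeta)\,s\,(1+|\tau|/s)^{5/4}\qquad\text{for all }\tau\in\R .
\end{equation}
Let $\mathcal Y(\xi,s)$ be the Poisson extension of $\tilde Y$. It is harmonic, and $\pi\p_\xi\mathcal Y=\re\int(\zeta+i\xi')^{-1}d\tilde Y$. By the first line of \eqref{e:weight},
\[
|\nabla^2\mathcal Y|\leq C\Big|\int(\zeta+i\xi')^{-2}d\tilde Y\Big|=C\Big|\frac34\int_0^\infty r^{-1/2}\tilde\Phi(\zeta+r)\,dr\Big|\leq\frac{CA\,\omega(\zeta)}s .
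\]
For $|\tau|\leq s$ apply Taylor's formula to $\mathcal Y$ on the segment from $(\xi,s)$ to $(\xi+\tau,0)$. By the second line of \eqref{e:weight}, the remainder is at most $CA\,\omega(\zeta)\int_0^s(s/s')^{1/2}ds'$. So on $[\xi-s,\xi+s]$ the function $\tilde Y$ is within $CAs\,\omega(\zeta)$ of an affine function. Use this at the points $2^js-i\xi$, $j\geq0$, and let $\alpha_j$ be the slope of the chord of $\tilde Y$ over $[\xi,\xi+2^js]$. We get
\[
|\tilde Y(\xi+\tau)-\tilde Y(\xi)-\alpha_j\tau|\leq CA2^{5j/4}s\,\omega(\zeta)\qquad\text{for }|\tau|\leq2^js .
\]
Hence $|\alpha_{j+1}-\alpha_j|\leq CA2^{j/4}\omega(\zeta)$, and \eqref{e:affine} follows with $\alpha=\alpha_0$.

Now let $\zeta\in\cR$. Denote the integral in \eqref{e:Y2} by $\Psi$, and put $\Delta(\tau)=Y(\xi+\tau)-Y(\xi)$. Both $\Delta(\tau)$ and $\alpha\tau$ are bounded by $C\eta|s+i\tau|$. For real $u$ in this range and small $\eta$, the function
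\[
G(\tau,u)=\int_0^u\big[(s+i\tau-\beta u')^{-5/2}-(s+i\tau)^{-5/2}\big]du'
\]
is smooth and satisfies $|G|\leq C|s+i\tau|^{-3/2}$ and $|G_{\tau u}|\leq C\eta|s+i\tau|^{-7/2}$. By the chain rule,
\[
\Psi-\Phi(\zeta)=\int G_u(\tau,\Delta(\tau))\,d\Delta(\tau)=-\int G_\tau(\tau,\Delta(\tau))\,d\tau .
\]
With $\alpha\tau$ in place of $\Delta$ these integrals vanish, since $(s+i\tau-\beta\alpha\tau)^{-5/2}$ and $(s+i\tau)^{-5/2}$ have primitives tending to zero at $\pm\infty$. Subtracting, and using \eqref{e:affine} and $|Y-\tilde Y|\leq C\eta s_0$, we obtain
\[
s^{3/2}|\Psi-\Phi(\zeta)|\leq C\eta s^{3/2}\int\frac{|\Delta(\tau)-\alpha\tau|}{|s+i\tau|^{7/2}}\,d\tau\leq C\eta\Big(A\,\omega(\zeta)+\frac{\eta s_0}s\Big).
\]
Together with \eqref{e:Y2} this gives
\begin{equation}\label{e:boot}
s^{3/2}|\Phi|\leq C\eta(A+\eta)\,\omega\qquad\text{in }\cR .
\end{equation}

Combine \eqref{e:boot} with the second bound of \eqref{e:triv} in $\cR$, and use the first bound of \eqref{e:triv} outside $\cR$. The result is $A\leq C\eta+C\eta A$. So $A\leq C\eta$ if $\eta_0$ is small, and \eqref{e:boot} becomes $s^{3/2}|\Phi|\leq C\eta^2\omega$. The set $\cR$ contains the real segment $[s_0,1/4]$, and $|\Phi(s)|\leq\eta^2s^{-5/2}$ for every $s>0$. Therefore
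\[
\begin{split}
\frac{Y(s_0)-Y(-s_0)}{2s_0}&\leq\re\int\frac{dY(\xi')}{s_0+i\xi'}=\frac32\re\int_{s_0}^\infty(s-s_0)^{1/2}\Phi(s)\,ds\\
&\leq C\eta^2\int_{s_0}^{1/4}\big(s^{1/4}+(s_0/s)^{1/4}\big)\frac{ds}s+C\eta^2\leq C\eta^2 .
\end{split}
\]
This proves the lemma.
\end{proof}

\section{Growth rates of normal modes}\label{s:modes}

We keep hypothesis \eqref{e:H} and exclude critical points from $\cO$ in three steps. In each step $y_0\in\cO$ is a supposed critical point, $U(y_0)=0$, and the notation is that of Section~\ref{ss:wkb}.

\subsection{Critical points of order two and three}

\begin{lemma}\label{l:finite}
At every critical point of $U$ in $\cO$ we have $U''=U'''=0$.
\end{lemma}

\begin{proof}
Otherwise $U=\alpha(y-y_0)^N(1+o(1))$ with $\alpha\neq0$ and $N\in\{2,3\}$. Take $I$ so short that $U^{(N)}\neq0$ on it. The standard sublevel estimate $|\{y\in I:|U-u|\leq d\}|\leq Cd^{1/N}$ gives $\theta\leq Ck^{-1/N}$. By Lemma~\ref{l:H}, the functions $k^{1/N}H$ are uniformly bounded on $Q$.

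Fix $\la$ with $\re\la\geq\max_I\g+1$. Since $|W'|\leq Ck^{1/N}|W|^{1-1/N}$, Lemma~\ref{l:wkb} applies with $s=1$ and $\e=O(k^{-1/2})$, and gives $H-F=O(1/k)$. Substituting $y-y_0=k^{-1/N}x$ and using dominated convergence, we find
\[
k^{1/N}H(\la)\to F_*(\la)=\int_\R K(\la+i\alpha x^N,\g_0)\,dx,\qquad \g_0=\g(y_0).
\]
The function $F_*$ is holomorphic for $\re\la>\g_0$. By Vitali's theorem it extends holomorphically to $\re\la>\sigma_2$, in particular to a neighborhood of $\g_0$. On the other hand, \eqref{e:K} gives, as $s\downarrow0$,
\[
s^{\frac32-\frac1N}F_*''(\g_0+s)\to c_2\g_0^{-1/2}\int_\R(1+i\alpha x^N)^{-3/2}dx .
\]
By rotation of the contour, each half-line contributes to the last integral a positive multiple of $e^{i\pi/(2N)}$ or of $e^{-i\pi/(2N)}$. So the limit is not zero, and $F_*''$ is unbounded near $\g_0$. This is a contradiction.
\end{proof}

We record two consequences. First, $|U'|$ is a nonnegative $C^2$ function on $\cO$. By Glaeser's inequality \cite{Gl}, the square root of such a function is locally Lipschitz. Hence for all sufficiently small $c>0$,
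\begin{equation}\label{e:glaeser}
|U'(y')|\geq\tfrac14|U'(y)|\qquad\text{if } y\in I,\quad |y'-y|\leq c|U'(y)|^{1/2}.
\end{equation}
Second, $U=o(|y-y_0|^3)$ at a critical point $y_0\in\cO$. Taking $s_k=A_kk^{-1/2}$ with $A_k\to\infty$ slowly enough, we obtain
\begin{equation}\label{e:sk}
s_k\to0,\qquad ks_k^2\to\infty,\qquad |W(y)|\leq s_k\quad\text{for }|y-y_0|\leq s_k .
\end{equation}

\subsection{Degenerate extrema}

\begin{lemma}\label{l:extremum}
The function $U$ has no local extremum, strict or not, in $\cO$.
\end{lemma}

\begin{proof}
Suppose it has one at $y_0$. We may assume that $U\geq0$ in a neighborhood of $I$. Moving from $y\in I$ in the direction in which $U$ decreases, we get from \eqref{e:glaeser} that $U(y)\geq c|U'(y)|^{3/2}$. That is, $|W'|\leq Ck^{1/3}W^{2/3}$ on $I$.

Let $s=s_k$, and let $\la\in Q$ satisfy $s/2\leq\im\la\leq2s$. Then $\delta\geq\min\{1,s/2+W\}$, and so
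\[
1+|W'||w|^{-3}\leq Ck^{1/3}\delta^{2/3}\leq C(ks^2)^{-2/3}\,ks\,\delta .
\]
Lemma~\ref{l:wkb}, with $s/2$ in place of $s$, gives $F-H=o(s^{3/2})$ uniformly in this half-strip.

Consider the fractional derivative $\cT G(\la)=\int_0^\infty r^{-1/2}G''(\la+r)\,dr$. Suppose that $|G^{(j)}|\leq Ad^{-j}$ on the ray of integration for $j=0,1,2$. Splitting the integral at $r=d$ and integrating twice by parts on $(d,\infty)$, we get $|\cT G|\leq CAd^{-3/2}$. Apply this to $H$ with $d=1$, using Lemma~\ref{l:H}, and to $F-H$ with $d=s$, using Cauchy's estimates. It follows that
\[
\cT F(x+is)=o(1)\qquad\text{uniformly for }x\in\g(I).
\]

Put $z=x-\g(y)+i(s+W(y))$. We have $\int_0^\infty r^{-1/2}(z+r)^{-3/2}dr=2/z$. The error term in \eqref{e:K} contributes at most $C\int_0^\infty r^{-1/2}\big||z|-r\big|^{-3/4}dr\leq C|z|^{-1/4}$. Thus
\begin{equation}\label{e:TF}
\cT F(x+is)=2c_2\int_I\frac{dy}{\g^{1/2}z}+O\Big(\int_I|z|^{-1/4}dy\Big).
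\end{equation}
Let $P(x)=\int_I|z|^{-2}\im z\,dy$ and $M=\sup_\R P$. The supremum is attained in the interval $\g(I)$, because $P$ increases as $x$ approaches this interval from outside. Taking imaginary parts in \eqref{e:TF} at a point of maximum, we get
\[
M\leq o(1)+C\int_I|z|^{-1/4}dy .
\]
Convolving $P$ with the Poisson kernel gives $\int_I|z+ir|^{-2}(\im z+r)\,dy\leq M$ for all $r>0$. Hence $|\{y\in I:|z|\leq r\}|\leq4Mr$ for all $r>0$, and
\[
\int_I|z|^{-1/4}dy\leq CMr^{3/4}+\int_I\min\{r^{-1/4},W^{-1/4}\}\,dy .
\]
For fixed $r$ the last integral tends to zero, since $U>0$ almost everywhere on $I$. Choosing $r$ small, we conclude that $M=o(1)$.

However, for $x=\g(y_0)$ and $|y-y_0|\leq s$ we have $s\leq\im z\leq|z|\leq Cs$ by \eqref{e:sk}. So $P(\g(y_0))\geq c>0$, a contradiction.
\end{proof}

\subsection{Critical points of a monotone shear}

\begin{lemma}\label{l:monotone}
The function $U$ has no critical point in $\cO$.
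\end{lemma}

\begin{proof}
Suppose that $U'(y_0)=0$. By Lemma~\ref{l:extremum}, $U$ is strictly monotone on $I$, and we may assume that it increases. Let $Y:\R\to I$ be the inverse of $W|_I$, extended by constants. Fix a small $\eta>0$. Below, constants do not depend on $\eta$, and $o(1)$ refers to $k\to\infty$ with $\eta$ fixed.

We first select a point and a scale by the familiar doubling argument, see for example \cite{PQS}. Let
\[
\ell(\xi)=\max\{s\geq0:\ Y(\xi+s)-Y(\xi-s)\geq\eta s\}.
\]
Since $Y(\xi+s)-Y(\xi-s)\leq C\theta(1+s)$, we have $\sup\ell=o(1)$. By \eqref{e:sk}, $\ell(0)\geq s_k$. Start at $\xi=0$ and, as long as possible, move by a distance at most $1$ to a point where $\ell$ is more than twice as large. After at most $\log k$ moves we reach a point $\xi_0$ such that
\[
s_0:=\ell(\xi_0)\geq s_k,\qquad \ell(\xi)\leq2s_0\quad\text{for }|\xi-\xi_0|\leq1 .
\]
Replace $W$ by $W-\xi_0$ and $\la$ by $\la+i\xi_0$, and translate $Y$ accordingly. This does not change $w$. As $|\xi_0|\leq\log k$, Lemmas~\ref{l:H} and \ref{l:wkb} remain available for $\re\la\geq\sigma_2$, $|\im\la|\leq1$. Redefine $Y$ to be constant on $(-\infty,-1]$ and on $[1,\infty)$. Then $dY$ has mass at most $2\theta$, condition \eqref{e:Y1} holds with $B=3$, and
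\begin{equation}\label{e:mass}
Y(s_0)-Y(-s_0)\geq\eta s_0 .
\end{equation}

By \eqref{e:mass} there is $y_1\in I$ with $|W(y_1)|\leq s_0$ and $W'(y_1)\leq2/\eta$. If $y\in I$ and $U'(y)>4U'(y_1)$, then $y_1$ lies outside the interval in \eqref{e:glaeser}, so $|U(y)-U(y_1)|\geq cU'(y)^{3/2}$. Since $ks_0^2\to\infty$, we conclude that for large $k$
\begin{equation}\label{e:W'}
1+W'\leq1+8/\eta+Ck^{1/3}|W-W(y_1)|^{2/3}\leq Ck^{1/3}(|W|+s_0)^{2/3}\qquad\text{on } I .
\end{equation}

It remains to verify \eqref{e:Y2}. Let $\zeta=s-i\xi\in\cR$, and put
\[
\bar y=Y(\xi),\qquad \la_\zeta=\g(\bar y)+\zeta,\qquad \tau=W(y)-\xi .
\]
At $\la=\la_\zeta$ we have $w-\g=s+i\tau-(\g(y)-\g(\bar y))$. Where $|W|\leq1$, \eqref{e:Y1} gives
\begin{equation}\label{e:near}
|y-\bar y|+|\g(y)-\g(\bar y)|\leq C\eta|s+i\tau|\leq\tfrac14|s+i\tau| .
\end{equation}
Where $|W|>1$, we have $|\im w|\geq\frac34|W|$. So for every $\la$ in the disc $|\la-\la_\zeta|\leq s/4$ we have $\delta\geq\frac12\min\{1,|s+i\tau|\}$ on $I$. Using \eqref{e:W'} and the inequalities $|W|+s_0\leq|\tau|+2|\zeta|$ and $s\leq|\zeta|\leq1$, we get in this disc
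\[
1+|W'||w|^{-3}\leq Ck^{1/3}\min\{1,|\tau|+|\zeta|\}^{2/3}\leq Ck^{1/3}|\zeta|^{2/3}\frac\delta s=C\Big(\frac{|\zeta|}{ks^3}\Big)^{2/3}ks\,\delta .
\]
Furthermore, uniformly in $\cR$,
\[
\frac1{ks^2}\leq\frac{|\zeta|}{ks^3}\leq\frac1{ks_0^2}\cdot\frac{s_0|\zeta|}{s^2}\leq o(1)\min\{1,\omega(\zeta)\}.
\]
Thus Lemma~\ref{l:wkb} applies and yields $|F-H|\leq o(1)s^{3/2}\omega(\zeta)$ in the disc. By Cauchy's estimate and Lemma~\ref{l:H},
\begin{equation}\label{e:F3}
s^{3/2}|F'''(\la_\zeta)|\leq o(1)\omega(\zeta)+C\theta s^{3/2}=o(1)\omega(\zeta).
\end{equation}

By \eqref{e:K}, the set $|W|>1$ contributes $O(\theta)$ to $F'''(\la_\zeta)=\int_I\p_w^3K\,dy$. Let $\beta=\g'(\bar y)$, so that $\g(y)-\g(\bar y)=\beta(y-\bar y)+O(|y-\bar y|^2)$. On the set $|W|\leq1$, \eqref{e:K} and \eqref{e:near} give
\[
\p_w^3K=c_3\g(\bar y)^{-1/2}\big(s+i\tau-\beta(y-\bar y)\big)^{-5/2}+O(|s+i\tau|^{-3/2}).
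\]
After the substitution $y=Y(\xi')$, the main term integrates to $c_3\g(\bar y)^{-1/2}$ times the integral in \eqref{e:Y2}. For the error term, the bound on the mass of $dY$ and \eqref{e:Y1} give
\[
s^{3/2}\int|\zeta+i\xi'|^{-3/2}dY(\xi')\leq C\min\{\theta,s\}\leq C\theta^{3/4}\omega(\zeta).
\]
In view of \eqref{e:F3}, the left side of \eqref{e:Y2} is $o(1)\omega(\zeta)$, uniformly in $\cR$.

So for large $k$ all hypotheses of Lemma~\ref{l:reg} hold with $B=3+\max_I|\g'|$. Its conclusion contradicts \eqref{e:mass} if $\eta$ was chosen smaller than $\eta_0$ and $1/C_B$.
\end{proof}

\subsection{The limit of the growth rates}
We now drop hypothesis \eqref{e:H} and collect the results.

\begin{theorem}\label{t:limit}
Let $U,\rho_0$ satisfy \eqref{e:hyp}. Then
\[
\lim_{k\to\infty}\Lambda_k=\mu=\sup\Big\{\sqrt{g\rho_0'(y)/\rho_0(y)}:\ U'(y)=0,\ \rho_0'(y)>0\Big\}.
\]
\end{theorem}

\begin{proof}
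If $\liminf\Lambda_k<\mu$, then \eqref{e:H} holds for some $\sigma\in(0,\mu)$. By the definition of $\mu$, the set $\cO$ contains a critical point of $U$. This contradicts Lemma~\ref{l:monotone}.

If $\limsup\Lambda_k>\mu$, then $G_1$ has eigenvalues with distinct wavenumbers that converge to some $z$ with $|z|>e^\mu$. The eigenfunctions are orthogonal, so $z-G_1$ is not Fredholm. This contradicts \eqref{e:ress}.
\end{proof}

\begin{corollary}\label{c:growth}
Let $U,\rho_0$ satisfy \eqref{e:hyp}. Then $\lim_{t\to\infty}t^{-1}\log\|G_t\|=\sup_k\Lambda_k$. In particular, the group grows exponentially if and only if there is an unstable normal mode.
\end{corollary}

\begin{proof}
By \eqref{e:ress}, the spectrum of $G_1$ in $|z|>e^\mu$ consists of eigenvalues. By the spectral mapping theorem for the point spectrum \cite[Chapter IV]{EN}, these are exponentials of eigenvalues of the generator. A nonzero Fourier component of an eigenfunction is a normal mode, and complex conjugation exchanges the wavenumbers $\pm k$. So the spectral radius of $G_1$ is $\exp\max\{\mu,\sup_k\Lambda_k\}$. By Theorem~\ref{t:limit}, $\mu\leq\sup_k\Lambda_k$.
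\end{proof}

\section{Essential spectrum of the group}\label{s:ess}

We return to \eqref{e:fh} and use the stretched variable $x=ky$. Let $X=H^{-1}(\R)\times L^2(\R)$ and
\[
T=(1-\p_x^2)^{-1},\qquad T_k=(1-\p_x^2+k^{-2}b_2(x/k))^{-1}.
\]
The operators $T_k:H^{-1}\to H^1$ are isomorphisms, because $\phi\mapsto k^2\rho_0\phi-(\rho_0\phi')'$ is coercive, and $T_k=T+O(k^{-2})$. Hence the $L^2$ norm of $(v,r)$ is equivalent to $k^{-1/2}\|(f,h)\|_X$, uniformly in $k$. So $G_t$ is similar to $\bigoplus_{k\neq0}e^{tL_k}$, where
\[
L_k=-ikU(x/k)+\begin{pmatrix}-ik^{-1}b_1(x/k)T_k&1\\ n(x/k)T_k&0\end{pmatrix}\qquad(k\geq1),
\]
and $L_{-k}$ is the complex conjugate of $L_k$. Functions in $W^{1,\infty}$ are multipliers of $X$, and $U'$ is bounded. Therefore $e^{tL_k}$ is bounded uniformly in $k$ on bounded time intervals.

The first column of the matrix is compact, since $b_1$ and $n$ vanish at infinity. By Duhamel's formula,
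\begin{equation}\label{e:compact}
e^{tL_k}-e^{-iktU(x/k)}\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad\text{is compact.}
\end{equation}
The second group in \eqref{e:compact} grows polynomially, so its spectrum lies on the unit circle. Hence $z-e^{tL_k}$ is Fredholm of index zero whenever $|z|\neq1$.

\subsection{Frozen coefficients}
For $y\in[-\infty,\infty]$ consider the operator on $X$
\[
M_y=-iU'(y)x+\begin{pmatrix}0&1\\ n(y)T&0\end{pmatrix},
\]
where $U'=n=0$ at $\pm\infty$. We write $\jap x=(1+x^2)^{1/2}$.

\begin{lemma}\label{l:frozen}
For fixed $t$, the operator $e^{tM_y}$ is strongly continuous in $y$, and its norm is a continuous function of $y$. If $U'(y)\neq0$, this norm grows at most polynomially in $|t|$. If $U'(y)=0$, the spectrum of $e^{tM_y}$ is $\{e^{t\vartheta\sqrt{n(y)}}:-1\leq\vartheta\leq1\}$ and consists of approximate eigenvalues.
\end{lemma}

\begin{proof}
Put $\alpha=U'(y)$. In the unitary Fourier variables $(\jap\xi^{-1}\hat f,\hat h)$ the group transports data along the lines $\xi-\alpha t$ and multiplies them by the fundamental matrix of
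\[
\dot B=A(\xi-\alpha t)B,\qquad A(\xi)=\begin{pmatrix}\alpha\xi\jap\xi^{-2}&\jap\xi^{-1}\\ n(y)\jap\xi^{-1}&0\end{pmatrix}.
\]
This is a form of the amplitude equation of \cite{S}. The norm of $e^{tM_y}$ is $\sup_\xi\|B(t,\xi)\|$, and $B$ is continuous in $y$ uniformly in $\xi$. This gives both continuity statements. If $\alpha\neq0$, the integral of $\|A(\xi-\alpha t')\|$ over $|t'|\leq|t|$ is $O(\log(2+|t|))$, uniformly in $\xi$. If $\alpha=0$, the group acts as multiplication by the bounded continuous matrix function $e^{tA(\xi)}$, whose eigenvalues are $e^{\pm t\sqrt{n(y)}/\jap\xi}$.
\end{proof}

\begin{lemma}\label{l:approx}
Let $S_y$ be the translation $S_yV(x)=V(x-ky)$. Uniformly in $y\in\R$ and $k\geq1$,
\[
\big\|\big(S_y^{-1}e^{tL_k}S_y-e^{-iktU(y)}e^{tM_y}\big)\jap x^{-2}\big\|_{X\to X}\leq C_t/k .
\]
\end{lemma}

\begin{proof}
The operator $\jap x^2T\jap x^{-2}$ is bounded from $H^{-1}$ to $L^2$. So $e^{tM_y}$ is a $C_0$-group on the weighted space $\jap x^{-2}X$, with bounds uniform in $y$. The function $kU(y+x/k)-kU(y)-U'(y)x$ is $O(x^2/k)$, and its derivative in $x$ is $O(|x|/k)$. Also $n(y+x/k)-n(y)=O(|x|/k)$. Hence $S_y^{-1}L_kS_y+ikU(y)-M_y$ maps $\jap x^{-2}X$ to $X$ with norm $O(1/k)$. The lemma follows from Duhamel's formula.
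\end{proof}

\subsection{Formula for the essential spectrum}

\begin{theorem}\label{t:ess}
Let $U,\rho_0$ satisfy \eqref{e:hyp}, let $U$ be non-constant, and let $t>0$. Then $\sigma_\ess(G_t)$ is given by \eqref{e:ess}. In particular, if $U$ is constant on no interval, then
\[
\sigma_\ess(G_t)=\{z:\ e^{-t\mu}\leq|z|\leq e^{t\mu}\}.
\]
\end{theorem}

\begin{proof}
Denote the right side of \eqref{e:ess} by $\Sigma$. We first show that $\Sigma\subset\sigma_\ess(G_t)$. A pair $(f,0)$ with $f$ a Dirac mass is an eigenvector of the second operator in \eqref{e:compact}. For large $k$ the corresponding eigenvalues fill the unit circle. They are non-isolated boundary points of the spectrum of that operator, hence points of its essential spectrum. By \eqref{e:compact}, the unit circle lies in $\sigma_\ess(G_t)$.

Next suppose that $y_k\to y\in Z$ and $e^{-iktU(y_k)}\to\tau$ along a sequence $k\to\infty$. By Lemmas~\ref{l:frozen} and \ref{l:approx}, $S_{y_k}^{-1}e^{tL_k}S_{y_k}\to\tau e^{tM_y}$ strongly. So for each $z\in\tau[e^{-t\g(y)},e^{t\g(y)}]$ there are unit vectors $V_j\in\Ldiv$, with distinct wavenumbers, such that $(z-G_t)V_j\to0$. Hence $z\in\sigma_\ess(G_t)$. If $y$ lies in a plateau $J$, the choice $y_k=y$ produces every $\tau\in\mathbb G_J$. If $y\in\p Z$, then $U$ is non-constant in every neighborhood of $y$, and every $\tau$ with $|\tau|=1$ can be produced. Since $\sigma_\ess(G_t)$ is closed, it contains $\Sigma$.

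Now let $z\notin\Sigma$. We claim that
\begin{equation}\label{e:unif}
\|(z-e^{-iktU(y)}e^{tM_y})^{-1}\|\leq C\qquad\text{for all } y\in\R,\ k\geq1 .
\end{equation}
Choose $\nu$ with $\mu_*<\nu<t^{-1}|\log|z||$, and call a plateau exceptional if $\mu_J\geq\nu$. Such a plateau meets the compact set $\{\g\geq\nu\}$, and it has an endpoint in $\p Z$, where $\g\leq\mu_*$. By the uniform continuity of $\g$ its length is bounded below. So there are only finitely many exceptional plateaus.

Let $J$ be one of them. The operators $\tau e^{tM_y}$, with $\tau\in\mathbb G_J$ and $y$ in the closure of $J$ in $[-\infty,\infty]$, form a norm compact set, and their spectra lie in $\Sigma$. This gives \eqref{e:unif} on $J$. Removing the interiors of the exceptional plateaus from $[-\infty,\infty]$ leaves a compact set. At each of its points Lemma~\ref{l:frozen} provides an integer $N\geq1$ with $\|e^{\pm NtM_y}\|<e^{Nt\nu}$, and this inequality persists at nearby points. By compactness, $\|e^{jtM_y}\|\leq Ce^{|j|t\nu}$ on this set for all $j\in\Z$. A Neumann series completes the proof of \eqref{e:unif}.

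Take a real $\chi\in C_c^\infty(\R)$ with $\sum_j\chi(x-j)^2=1$, and put $\chi_j(x)=\chi(x/d-j)$, where $d\geq1$. The maps $V\mapsto(\chi_jV)_j$ and $(V_j)\mapsto\sum\chi_jV_j$ are bounded, uniformly in $d$, between $H^m$ and $\ell^2(H^m)$ for $m=0,1$. By duality the same holds for $m=-1$. So $\sum\|\chi_jV\|_X^2$ is equivalent to $\|V\|_X^2$, uniformly in $d$. The identity $[\chi_j,T_k]=-T_k(\chi_j''+2\chi_j'\p_x)T_k$ and Duhamel's formula give
\[
\sum_j\|[\chi_j,e^{tL_k}]V\|^2\leq Cd^{-2}\|V\|^2 .
\]
By \eqref{e:unif} and Lemma~\ref{l:approx} with $y=jd/k$,
\[
\|\chi_jV\|\leq C\|(z-e^{tL_k})\chi_jV\|+Cd^2k^{-1}\|\chi_jV\| .
\]
Summing the squares, we obtain
\[
\|V\|\leq C\|(z-e^{tL_k})V\|+C(d^{-1}+d^2k^{-1})\|V\| .
\]
Fix a large $d$. For all large $k$ the operators $z-e^{tL_k}$ are then uniformly bounded below. As they have index zero, they are uniformly invertible. The same holds as $k\to-\infty$, because $\Sigma$ is invariant under conjugation. The finitely many remaining summands are Fredholm, and hence so is $z-G_t$.
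\end{proof}

\begin{remark}
Corollary~\ref{c:growth} is not a consequence of a spectral mapping theorem, since that theorem fails here in general. Suppose that $\mu_*>0$ and $\inf|U|>0$. For fixed $\la$ the multiplier $(\la+ikU(x/k))^{-1}$ has norm $O(1/k)$ on $X$, and hence so does $(\la-L_k)^{-1}$. The spectrum of the generator $L$ of $G_t$ is therefore $\bigcup_k\sigma(L_k)$. By the analytic Fredholm theorem this set is countable off the imaginary axis. So $e^{t\sigma(L)}$ has zero area, whereas $\sigma(G_t)$ contains a solid annulus.
\end{remark}

\end{document}
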